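\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Rent}{\mathsf{Rent}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Selling Many Items in Dominant Strategies:\\ Optimal Revenue and the Rent--Efficiency Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
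\maketitle

\begin{abstract}
The revenue-maximizing way to sell several items to several bidders in dominant strategies is unknown outside a few special cases. We determine the optimal revenue, up to an error $o(\sqrt{n/\log n})$, for any fixed number of bidders and $n\to\infty$ independent items with smooth positive value densities. It equals the first-best welfare minus explicit multiples of $\sqrt{n\log n}$ and $\sqrt{n/\log n}$. The upper bound holds for all randomized mechanisms, and a deterministic one attains it: the Vickrey--Clarke--Groves auction with entry fees that depend on the opposing bids. We obtain this from a more general result, the optimal tradeoff between information rent and welfare loss. Bidders may be asymmetric, and each item may be replaced by a small market, such as a matching market or a position auction. The main step is a rigidity property of nearly efficient dominant-strategy mechanisms: when a bidder with unusually low surplus is turned away, the value received by the other bidders cannot increase, to first order. As a consequence of the revenue formula, dominant strategies cost the seller $\Theta(\sqrt{n\log n})$ relative to Bayesian incentive compatibility.
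\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and problem formulation}

For a single item, Myerson \cite{Myerson81} found the auction that maximizes expected revenue, and truthful bidding is a dominant strategy in it. The extension to several items is a central open problem of mechanism design. With one buyer, the optimal mechanism may use lotteries, and it has been identified for particular distributions, mostly through duality \cite{RC98,DDT17,GK18}. Less is known with several bidders and dominant strategies. Yao \cite{Yao17} solved the case of two items with two-point values. Simple auctions earn a constant fraction of the optimum \cite{Yao15,CDW16}, and small instances have been studied numerically \cite{DFNPR24,CSD23}. To our knowledge, the optimum is not known even for two bidders and two items with uniform values.

When there are many independent items, the law of large numbers lets the seller collect a fraction $1-o(1)$ of the first-best welfare. This was shown for one buyer in \cite{Armstrong99,BB99}, and \cite{CH13} uses the same concentration with several bidders. What remains is to find the gap between optimal revenue and first-best welfare, and the auctions that minimize it. The closest work we know is that of Frick, Iijima and Ishii \cite{FII24}. They consider one buyer and a fixed number of goods, let the seller's information become precise, and show that pure bundling closes the gap at the optimal rate. Here we determine the first two terms of the gap for several competing bidders as the number of items grows.

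We work in a model that includes the sale of items as its simplest case. There are $m\ge2$ bidders and $n$ markets. Each market has the same finite set of outcomes $\calX\subset[0,1]^{m\times d}$, where row $a_i$ of an outcome $a$ is the share of bidder $i$. In one market, bidder $i$ has a type $\theta_i\in[0,1]^d$ and values the outcome at $\ip{\theta_i}{a_i}$. The type has a density $f_i$ that is positive and continuously differentiable on $[0,1]^d$. Types are independent across bidders and markets, and values add up over markets. The quantities $m,d,\calX,f_1,\dots,f_m$ are fixed as $n\to\infty$.

For a profile $\theta=(\theta_1,\dots,\theta_m)$, the first-best welfare is
\[
W(\theta)\triangleq\max_{a\in\calX}\sum_{i=1}^m\ip{\theta_i}{a_i}.
\]
Let $a^*(\theta)$ be the maximizer. It is almost surely unique, and ties are broken in a fixed order. We write $\E_i$ for integration over the type of bidder $i$ with the other types held fixed. We make two assumptions.
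\begin{itemize}
\item[(A1)] \emph{Free disposal.} Replacing a row of an outcome in $\calX$ by zero gives an outcome in $\calX$.
\item[(A2)] \emph{Competition.} For all $i\ne l$, the efficient share of bidder $l$ depends on the type of bidder $i$. That is, $\Prob(a_l^*\ne\E_ia_l^*)>0$.
\end{itemize}
The auction of $n$ items to additive bidders is the case $d=1$ and $\calX=\{0,e_1,\dots,e_m\}$. The assumptions also hold when a market is a block of $d$ items with correlated values, a matching of $d$ goods to unit-demand bidders, or a position auction with distinct click rates.

Let $\theta^j$ be the profile in market $j$, let $v=(\theta^1,\dots,\theta^n)$, and let $v_i=(\theta_i^1,\dots,\theta_i^n)$ be the private information of bidder $i$. A (possibly randomized) mechanism consists of a measurable expected allocation $x(v)=(x^1,\dots,x^n)\in(\conv\calX)^n$ and integrable payments $p_i(v)$. The utility of bidder $i$ is $u_i(v)=\ip{v_i}{x_i(v)}-p_i(v)$. The mechanism is \emph{dominant-strategy incentive compatible} (DSIC) if
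\begin{equation}\label{eq:dsic}
u_i(v_i',v_{-i})\ge u_i(v)+\ip{v_i'-v_i}{x_i(v)}\qquad\text{for all } i,\ v,\ v_i'.
\end{equation}
It is \emph{individually rational} (IR) if $\E_{v_{-i}}u_i(v_i,v_{-i})\ge0$ for every $i$ and $v_i$. Our upper bounds need only this interim condition. The DSIC mechanisms that attain them satisfy the ex post condition $u_i\ge0$.

Write $x^*(v)=(a^*(\theta^1),\dots,a^*(\theta^n))$, and let $L(v,x)\triangleq\ip{v}{x^*(v)-x}\ge0$ be the welfare lost by an allocation $x$. The \emph{welfare loss} and the \emph{information rent} of a mechanism are
\[
\Loss\triangleq\E L(v,x(v)),\qquad \Rent\triangleq\sum_{i=1}^m\E u_i(v),
\]
and its expected revenue is
\begin{equation}\label{eq:account}
\Rev=n\,\E W-\Loss-\Rent .
\end{equation}
We study two quantities, each optimized over all DSIC and IR mechanisms:
\begin{equation}\label{eq:problem}
\Rev_n^*\triangleq\sup\Rev,\qquad
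\Rent_n^*(\alpha)\triangleq\inf\{\Rent:\ \Loss\le n\alpha\}.
\end{equation}
The answers involve two constants per bidder, both computed in a single market:
\begin{equation}\label{eq:constants}
A_i\triangleq\E\ip{\theta_i}{a_i^*},\qquad \sigma_i^2\triangleq\E Y_i^2,\quad\text{where } Y_i\triangleq W-\E_iW.
\end{equation}
Thus $\sum_iA_i=\E W$. We also put $\sigma\triangleq\sum_i\sigma_i$ and $S_i\triangleq\sum_{j=1}^nY_i(\theta^j)$.

\subsection{Bayesian incentives: a weaker and nonequivalent requirement}

A mechanism is \emph{Bayesian incentive compatible} (BIC) if \eqref{eq:dsic} holds after averaging over $v_{-i}$. With one-dimensional independent types, BIC and DSIC mechanisms achieve the same revenue \cite{MV10,GGKMS13}. With several items they need not \cite{TW16,Yao17}, so the characterizations of optimal BIC auctions in \cite{CDW12,KSTZ22} do not solve \eqref{eq:problem}.

In our setting the difference has a simple source. Under BIC, a bidder's rent reflects only the fluctuation of her surplus after the opposing bids have been averaged out. Its variance per market is
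\[
\rho_i^2\triangleq\var(\E[W\mid\theta_i]).
\]
A fixed entry fee, in the spirit of \cite{Armstrong99,DFLSV20}, then gives the following bound, proved in Appendix~\ref{app:bic}.

\begin{proposition}\label{prop:bic}
There are BIC and IR mechanisms with revenue at least
\[
n\,\E W-\sum_i\rho_i\sqrt{n\log n}-O\big(\sqrt{n/\log n}\big).
\]
\end{proposition}

We will see that $\rho_i<\sigma_i$ for every $i$, and that $\sigma_i$ is the correct constant under dominant strategies.

\begin{example}[Uniform values]\label{ex:uniform}
Let each market be one item, with values uniform on $[0,1]$, and let $M_i=\max_{l\ne i}\theta_l$. Then $Y_i=(\theta_i-M_i)_+-(1-M_i)^2/2$, and
\[
A_i=\frac1{m+1},\qquad \sigma_i^2=\frac{2}{(m+1)(m+2)(m+3)},\qquad \rho_i^2=\frac1{(2m+1)(m+1)^2}.
\]
The ratio $\sigma_i/\rho_i$ equals $\sqrt{3/2}$ for two bidders and tends to $2$ as $m$ grows.
\end{example}

\subsection{Main results}

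In the Vickrey--Clarke--Groves (VCG) auction, the allocation is $x^*(v)$ and bidder $i$ has utility
\[
G_i(v)=\sum_{j=1}^n\big(W(\theta^j)-W(0,\theta^j_{-i})\big)\ge0 .
\]
Note that $G_i-\E_iG_i=S_i$. Given discounts $t=(t_1,\dots,t_m)$, the \emph{entry-fee auction} $\EF(t)$ computes the VCG allocation and payments from all reports and sets the fee of bidder $i$ to $(\E_iG_i-t_i)_+$. If $G_i$ is at least this fee, which happens exactly when $S_i\ge-t_i$, she receives her VCG share and pays the fee on top of her VCG payment. Otherwise she receives nothing and pays nothing, and her share is discarded.

The fee depends only on the other reports, so $\EF(t)$ is DSIC. It is also deterministic and ex post IR. Auctions of this form were introduced by Yao \cite{Yao15} to obtain constant-factor approximations.

Let $Q$ be the upper tail function of the standard normal distribution. We consider loss levels $\alpha=\alpha_n$ satisfying
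\begin{equation}\label{eq:alpha}
\alpha\to0\quad\text{and}\quad\alpha\ge n^{-K}\ \text{ for some fixed } K.
\end{equation}

\begin{theorem}[Optimal rent--efficiency tradeoff]\label{thm:tradeoff}
Assume \eqref{eq:alpha}, and let
\[
z=\sqrt{2\log(1/\alpha)},\qquad \beta_i=\frac{\sigma_i\,\alpha}{\sigma A_i},\qquad q_i=Q^{-1}(\beta_i).
\]
Then
\[
\Rent_n^*(\alpha)=\sqrt n\sum_{i=1}^m\sigma_iq_i+o\Big(\frac{\sqrt n}{z}\Big).
\]
For large $n$, the auction $\EF(t)$ with $t_i=\sigma_i\sqrt n\,(q_i+z^{-2})$ has $\Loss\le n\alpha$, and it attains this expansion.
\end{theorem}

Multiplying $\alpha$ by a constant changes the main term by order $\sqrt n/z$. The error term is therefore small enough to optimize over $\alpha$, which gives the optimal revenue.

\begin{theorem}[Optimal dominant-strategy revenue]\label{thm:revenue}
As $n\to\infty$,
\begin{equation}\label{eq:revenue}
\Rev_n^*=n\,\E W-\sigma\sqrt{n\log n}-\sqrt{\frac n{\log n}}\left[\sum_{i=1}^m\sigma_i\Big(1+\log\frac{A_i}{\sigma_i\sqrt{2\pi}}\Big)+o(1)\right].
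\end{equation}
The auction of Theorem~\ref{thm:tradeoff} with $\alpha=\sigma/\sqrt{n\log n}$ attains \eqref{eq:revenue}. Every sequence of DSIC and IR mechanisms that attains \eqref{eq:revenue} has $\Loss=(\sigma+o(1))\sqrt{n/\log n}$.
\end{theorem}

For two bidders and $n$ items with uniform values, this reads
\[
\Rev_n^*=\frac{2n}3-\sqrt{\frac2{15}}\left[\sqrt{n\log n}+\Big(1+\frac12\log\frac5{3\pi}+o(1)\Big)\sqrt{\frac n{\log n}}\,\right].
\]
In general, Theorem~\ref{thm:revenue} shows that randomization is worth only $o(\sqrt{n/\log n})$ to a seller who uses dominant strategies. Together with Proposition~\ref{prop:bic}, and the bound $n\,\E W$ on the revenue of any IR mechanism, it shows that the optimal BIC and DSIC revenues differ by $\Theta(\sqrt{n\log n})$.

The entry-fee auction looks wasteful. When bidder $i$ stays out, about $nA_i$ of welfare is discarded. Reassigning her share would reduce this to about $n\,\E[W-W(0,\theta_{-i})]$, which in Example~\ref{ex:uniform} is smaller by a factor of $m$. Such a saving would change the last term of \eqref{eq:revenue}. The main step of the proof is to show that no DSIC mechanism can achieve it.

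\begin{theorem}[No gain from reallocation]\label{thm:rigid}
Assume \eqref{eq:alpha}, and consider any sequence of DSIC mechanisms with $\Loss\le n\alpha$. Fix $i\ne l$ and $c>0$. Conditionally on the event $\{S_i\le-\sigma_i\sqrt n\,Q^{-1}(c\alpha)\}$, which has probability $(c+o(1))\alpha$,
\[
\frac1n\ip{v_l}{x_l(v)}\to A_l\quad\text{in probability}.
\]
\end{theorem}

The reason is geometric. Standardize the deviations of the empirical distribution of $\theta^1,\dots,\theta^n$ from its mean. Regions well inside the ball of radius $z$ are much more likely than $\alpha$, so the mechanism is nearly efficient there. The event in Theorem~\ref{thm:rigid} lies at the boundary of this ball. At a boundary point, \eqref{eq:dsic} allows the share of bidder $l$ to depart from the efficient one only in the normal direction. That direction is the gradient of $Y_i$ in the type of bidder $l$. Since $\E_iY_i=0$, moving along it leaves her expected value unchanged.

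\subsection{Optimality of affine maximizers}

Numerical searches for good DSIC auctions are often restricted to \emph{affine maximizers} with lotteries \cite{CSD23}. With equal weights on the bidders, such a mechanism chooses $x$ to maximize $\ip vx+B(x)$ for a fixed function $B$. If $\Psi(v)$ is the maximum, the payments are set so that $u_i(v)=\Psi(v)-\Psi(0,v_{-i})$. At our precision, this restriction costs nothing.

\begin{proposition}\label{prop:ama}
With $t_i$ as in Theorem~\ref{thm:tradeoff}, the function
\[
\Psi(v)=\max\Big\{\sum_jW(\theta^j),\ \max_{i}\Big(\sum_j(\E_iW)(\theta^j)-t_i\Big)\Big\}
\]
defines an ex post IR affine maximizer that attains the expansion in Theorem~\ref{thm:tradeoff}. For $\alpha=\sigma/\sqrt{n\log n}$ it attains \eqref{eq:revenue}.
\end{proposition}

The proof is in Appendix~\ref{app:ama}. When this mechanism turns bidder $i$ away, it changes the share of every other bidder $l$ from $a_l^*$ to $\E_ia_l^*$. So the shares of the remaining bidders can change substantially, although by Theorem~\ref{thm:rigid} their values cannot.

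\subsection{Organization}

Section~\ref{sec:prelim} collects auxiliary lemmas and derives a lower bound on each bidder's rent. Section~\ref{sec:proofs} proves the three theorems, starting with Theorem~\ref{thm:rigid}. Section~\ref{sec:discussion} discusses what remains open. The appendices contain the proofs of the auxiliary lemmas and of Propositions~\ref{prop:bic} and~\ref{prop:ama}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auxiliary definitions and lemmas}

From now on $\alpha$ satisfies \eqref{eq:alpha}, and $z,\beta_i,q_i$ are as in Theorem~\ref{thm:tradeoff}. Thus $z\to\infty$ and $z=O(\sqrt{\log n})$. Inequalities are asserted for large $n$, and $C$ denotes constants that depend only on $\calX$ and the densities. We write $\nabla_l$ for the gradient in $\theta_l$. For a function $g$ of one market, let $S[g]\triangleq\sum_jg(\theta^j)$, so that $S_i=S[Y_i]$.

We call an event \emph{negligible} if its probability is $o(\alpha)$. We call it \emph{rare} if its probability is $O(e^{-cn^{1/3}})$ for some $c>0$. A rare event contributes $o(\alpha)$ to the expectation of any variable bounded by a power of $n$. By Hoeffding's inequality, for every fixed bounded $g$,
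\begin{equation}\label{eq:hoeffding}
|S[g]-n\,\E g|\le n^{2/3}\quad\text{outside a rare event}.
\end{equation}
The next four lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:nondeg}
The function $Y_i$ is Lipschitz, and almost everywhere
\[
\nabla_iY_i=a_i^*,\qquad \nabla_lY_i=a_l^*-\E_ia_l^*\quad(l\ne i).
\]
None of these gradients vanishes almost everywhere. Moreover $A_i>0$ and $0<\rho_i<\sigma_i$, and for $l\ne i$ the correlation of $Y_i$ and $Y_l$ is less than $1$.
\end{lemma}

\begin{lemma}\label{lem:tails}
\begin{itemize}
\item[(a)] Let $g_n$ be uniformly bounded with mean zero, and let $c>0$ satisfy $c^2>\limsup_n\E g_n^2$. Then $\{S[g_n]\ge cz\sqrt n\}$ is negligible.
\item[(b)] Let $g$ be bounded with mean zero and positive variance, and let $s>0$ satisfy $s^2=n\,\E g^2+O(n^{2/3})$. Uniformly in $y\ge-2z$,
\[
\Prob(S[g]\le sy)=(1+O(n^{-1/4}))\,Q(-y),
\]
and the same holds with strict inequality. Hence, if $\chi\ge0$ is continuous, nonincreasing and constant on $(-\infty,-2z]$, then $\E\chi(S[g]/s)=(1+O(n^{-1/4}))\,\E\chi(Z)$ for a standard normal $Z$.
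\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:margin}
For all $v$ outside a rare event, simultaneously for all $x\in(\conv\calX)^n$ and $r>0$,
\[
\|x-x^*(v)\|_1\le C\Big(\frac{L(v,x)}r+nr+n^{2/3}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:stein}
There is a bounded measurable $\tau_i(\theta)\in\mathbb R^d$ such that $\E_i[Y_i\,g]=\E_i\ip{\tau_i}{\nabla_ig}$ for every $g$ that is Lipschitz in $\theta_i$. In particular, $\E\ip{\tau_i}{a_i^*}=\sigma_i^2$.
\end{lemma}

\subsection{A lower bound on the information rent}

The bound in this subsection comes from integration by parts against a vector field, the usual form of weak duality in multidimensional screening \cite{RC98,DDT17,GK18}. Our field is the Stein kernel $\tau_i$ (cf.\ \cite{Stein86}) multiplied by a truncation of Myerson's inverse hazard rate for the normal distribution.

Let $\varphi$ be the standard normal density and $R=Q/\varphi$. Recall that $R$ is decreasing, that $R'(y)=yR(y)-1$, and that $R(y)\sim1/y$ as $y\to\infty$. Hence $q_i\sim z$ and
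\begin{equation}\label{eq:mills}
R(-q_i)=\frac{(1-\beta_i)R(q_i)}{\beta_i}\sim\frac1{z\beta_i}.
\end{equation}
Put $s_i=(n\sigma_i^2+n^{2/3})^{1/2}$ and define
\[
\omega_i\triangleq\min\Big\{1,\frac{R(S_i/s_i)}{R(-q_i)}\Big\}\in(0,1],\qquad
D_i\triangleq\frac{A_i}{\sigma_i^2}\sum_{j=1}^n\ip{\tau_i(\theta^j)}{a_i^*(\theta^j)-x_i^j(v)} .
\]
The weight $\omega_i$ does not depend on the mechanism. The variable $D_i$ measures how much is withheld from bidder $i$, and we write $D_i^+$ for its positive part.

\begin{lemma}\label{lem:rent}
Every DSIC and IR mechanism satisfies
\[
\E u_i\ge\sigma_i\sqrt n\Big(q_i+\frac{1-o(1)}z\Big)-(1+o(1))\,\frac{\sigma\sqrt n}{z}\cdot\frac{\E[\omega_iD_i^+]}{n\alpha},
\]
where the $o(1)$ terms do not depend on the mechanism.
\end{lemma}

\begin{proof}
By \eqref{eq:dsic}, $u_i(\cdot,v_{-i})$ is convex, nondecreasing and Lipschitz, with gradient $x_i$ almost everywhere. Put $\bar u(v)=u_i(v)-u_i(0,v_{-i})$. Then $0\le\bar u\le dn$, and IR at $v_i=0$ gives $\E u_i\ge\E\bar u$.

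Let $\psi(y)=s_i^{-1}\min\{R(y/s_i),R(-q_i)\}$ and $T=S[\ip{\tau_i}{a_i^*}]$. Apply Lemma~\ref{lem:stein} to $\bar u\,\psi(S_i)$ as a function of $\theta_i^j$, and sum over $j$. This gives
\begin{equation}\label{eq:ibp}
\E\Big[\psi(S_i)\sum_j\ip{\tau_i(\theta^j)}{x_i^j}\Big]=\E\big[\bar u\cdot\big(S_i\psi(S_i)-T\psi'(S_i)\big)\big].
\end{equation}
At the kink of $\psi$ we set $\psi'=0$. This is allowed because the gradient of $S_i$ vanishes almost everywhere on each of its level sets.

For $y>-q_is_i$ we have $y\psi(y)-s_i^2\psi'(y)=1$ and $\psi'(y)<0$. For $y\le-q_is_i$ we have $y\psi(y)\le0$ and $\psi'(y)=0$. Hence $S_i\psi(S_i)-T\psi'(S_i)\le1$ whenever $T\le s_i^2$. By \eqref{eq:hoeffding}, $|T-n\sigma_i^2|\le n^{2/3}$ outside a rare event. By \eqref{eq:alpha} and \eqref{eq:mills}, every variable in \eqref{eq:ibp} is bounded by a power of $n$. Since $\bar u\ge0$, it follows that
\begin{equation}\label{eq:rent1}
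\E\bar u\ge(n\sigma_i^2-n^{2/3})\,\E\psi(S_i)-\frac{\sigma_i^2R(-q_i)}{A_is_i}\,\E[\omega_iD_i^+]-o(1).
\end{equation}
By \eqref{eq:mills}, the coefficient of $\E[\omega_iD_i^+]$ is asymptotic to $\sigma_i/(A_iz\beta_i\sqrt n)=\sigma/(z\alpha\sqrt n)$. For the first term, Lemma~\ref{lem:tails}(b) gives
\begin{align}
s_i\,\E\psi(S_i)&=(1+O(n^{-1/4}))\Big(\int_{-q_i}^\infty Q(y)\,dy+\beta_iR(-q_i)\Big)\notag\\
&=(1+O(n^{-1/4}))\Big(\E(Z+q_i)_++\frac{1+o(1)}z\Big).\label{eq:Epsi}
\end{align}
Now substitute into \eqref{eq:rent1}, using $\E(Z+q_i)_+\ge q_i$ and $zn^{-1/4}=o(1/z)$.
\end{proof}

We also need some properties of the weights. For $\gamma\in(0,1)$, define the tail event
\[
\calB_i(\gamma)\triangleq\{S_i\le-(1-\gamma)\,\sigma_iz\sqrt n\}.
\]

\begin{lemma}\label{lem:weights}
Fix $\delta,\gamma\in(0,1)$. For large $n$, we have $\{\omega_i>\delta\}\subset\calB_i(\gamma)$ and
\[
\Prob(\omega_i>\delta)\le\frac{C\alpha}\delta,\qquad \E[\min\{\omega_i,\delta\}^2]\le C\delta\alpha,\qquad \E\omega_i\le Cz^2\alpha .
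\]
For $l\ne i$, the event $\{\omega_i>\delta,\ \omega_l>\delta\}$ is negligible.
\end{lemma}

\begin{proof}
For $t\in(0,1)$, define $y_t>-q_i$ by $R(y_t)=tR(-q_i)$, so that $\{\omega_i>t\}=\{S_i<s_iy_t\}$. By \eqref{eq:mills} and $\alpha=e^{-z^2/2}$,
\[
\frac{R(-(1-\gamma)z)}{R(-q_i)}\le Cz\alpha\,e^{(1-\gamma)^2z^2/2}\le Cze^{-\gamma z^2/2}<z^{-2}.
\]
Hence $y_t\le-(1-\gamma)z$ for all $t\ge z^{-2}$. Since $s_i\ge\sigma_i\sqrt n$, this proves the inclusion.

We have $Q(-y)R(y)\le R(|y|)\le C/(1+|y|)$ for every real $y$. So Lemma~\ref{lem:tails}(b) gives
\[
\Prob(\omega_i>t)\le2Q(-y_t)=\frac{2Q(-y_t)R(y_t)}{tR(-q_i)}\le\frac{Cz\alpha}{t(1+|y_t|)}.
\]
This is at most $Cz\alpha/t$ for all $t$. For $t\ge z^{-2}$ it is at most $C\alpha/t$, by the previous paragraph with $\gamma=1/2$. The first bound follows, and so does
\[
\E[\min\{\omega_i,\delta\}^2]=\int_0^\delta2t\,\Prob(\omega_i>t)\,dt\le C\alpha(z^{-1}+\delta).
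\]
The third bound follows from $\E\omega_i=s_i\E\psi(S_i)/R(-q_i)$, \eqref{eq:mills} and \eqref{eq:Epsi}.

Finally, let $g=-Y_i/\sigma_i-Y_l/\sigma_l$. By Lemma~\ref{lem:nondeg}, $\E g^2<4$. On $\calB_i(\gamma')\cap\calB_l(\gamma')$ we have $S[g]\ge2(1-\gamma')z\sqrt n$. For small $\gamma'$ this event is negligible by Lemma~\ref{lem:tails}(a).
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rigid}}

We prove a more general statement, which also covers the share of bidder $i$ herself. For a bounded measurable function $b(\theta)\in\mathbb R^d$, put
\[
\Delta_l[b]\triangleq\sum_{j=1}^n\ip{b(\theta^j)}{x_l^j(v)-a_l^*(\theta^j)} .
\]

\begin{proposition}\label{prop:rigid}
Consider any sequence of DSIC mechanisms with $\Loss\le n\alpha$. Fix bidders $i$ and $l$, possibly equal, and a bounded measurable $b$ with $\E\ip b{\nabla_lY_i}\ge0$. For every $\eta>0$ there is $\gamma\in(0,1)$ such that
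\[
\calB_i(\gamma)\cap\{\Delta_l[b]>\eta n\}\quad\text{is negligible}.
\]
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $b$ is smooth, is compactly supported in the open cube, and satisfies $\E\ip b{\nabla_lY_i}>0$. Let
\[
h=-\frac{\operatorname{div}_{\theta_l}(f_l\,b)}{f_l},\qquad \kappa=\frac{\E[hY_i]}{\sigma_i}=\frac{\E\ip b{\nabla_lY_i}}{\sigma_i}>0,
\]
where the second expression for $\kappa$ follows by integration by parts. As $\eta$ is arbitrary, we may multiply $b$ by a small positive constant and assume $\|h\|_\infty^2<\kappa/4$. Since $\kappa\le\|h\|_\infty$, this implies $\kappa<1/4$. We take $\gamma=\kappa/4$.

\smallskip
\emph{Step 1: a shift of bidder $l$'s type.}
Let $\epsilon=z/\sqrt n$, and let $\Gamma$ be the map that replaces $\theta_l$ by $\theta_l+\epsilon b(\theta)$ and leaves the other types unchanged. For large $n$, it is a diffeomorphism of $[0,1]^{m\times d}$ onto itself. Define $h_n$ by
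\[
1-\epsilon h_n(\theta)=\frac{f_l(\theta_l+\epsilon b(\theta))}{f_l(\theta_l)}\,\det\big(I+\epsilon\nabla_lb(\theta)\big).
\]
Then $h_n\to h$ uniformly, and $\E h_n=0$ by a change of variables. Let $\Gamma v=(\Gamma\theta^1,\dots,\Gamma\theta^n)$. For every measurable set $U$ of profiles,
\begin{equation}\label{eq:change}
\Prob(\Gamma U)=\E[J\,\mathbf 1_U],\qquad\text{where } J(v)=\prod_{j=1}^n\big(1-\epsilon h_n(\theta^j)\big).
\end{equation}

\smallskip
\emph{Step 2: the mechanism is nearly efficient at the shifted profile.}
We have
\[
\lim_n\E\Big(h_n-\frac{Y_i}{\sigma_i}\Big)^2=1-2\kappa+\E h^2<1-\frac{7\kappa}4<\Big(1-\frac{3\kappa}4\Big)^2.
\]
By Lemma~\ref{lem:tails}(a), $S[h_n]-S_i/\sigma_i<(1-3\kappa/4)z\sqrt n$ outside a negligible event. On $\calB_i(\gamma)$, this inequality gives $S[h_n]\le-\kappa z\sqrt n/2$. Since $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, we then have
\[
\log J\ge-\epsilon S[h_n]-n\epsilon^2\|h_n\|_\infty^2\ge\frac{\kappa z^2}4 .
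\]
Fix $r>0$, and let $U$ be the set of $v$ for which $J(v)\ge e^{\kappa z^2/4}$ and $L(\Gamma v,x(\Gamma v))>r^2n$. By \eqref{eq:change} and Markov's inequality,
\[
e^{\kappa z^2/4}\,\Prob(U)\le\Prob(\Gamma U)\le\Prob\big(L(v,x(v))>r^2n\big)\le\frac\alpha{r^2}.
\]
So $U$ is negligible. Therefore $L(\Gamma v,x(\Gamma v))\le r^2n$ on $\calB_i(\gamma)$, outside a negligible event.

Since $\|\Gamma v-v\|_1=O(\epsilon n)=o(n)$, we also have $L(v,x(\Gamma v))\le r^2n+o(n)$ there. By Lemma~\ref{lem:margin},
\begin{equation}\label{eq:close}
\|x(\Gamma v)-x^*(v)\|_1\le Crn\quad\text{on }\calB_i(\gamma),\text{ outside a negligible event}.
\end{equation}

\smallskip
\emph{Step 3: monotonicity.}
The profiles $v$ and $\Gamma v$ differ only in the report of bidder $l$. Adding \eqref{eq:dsic} for this pair in both directions gives the standard monotonicity inequality \cite{Rochet87}
\[
\sum_j\ip{b(\theta^j)}{x_l^j(\Gamma v)-x_l^j(v)}\ge0 .
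\]
Hence $\Delta_l[b]\le\|b\|_\infty\|x(\Gamma v)-x^*(v)\|_1$. The claim follows from \eqref{eq:close} with $r$ small enough.

\smallskip
\emph{Step 4: general $b$.}
By Lemma~\ref{lem:nondeg}, $\nabla_lY_i$ is bounded and does not vanish almost everywhere. Adding a small positive multiple of it to $b$ makes $\E\ip b{\nabla_lY_i}$ strictly positive. Smooth compactly supported functions are dense in $L^1$. So there is such a function $b'$ with $\E\ip{b'}{\nabla_lY_i}>0$ and $\E\|b-b'\|_1<\eta/2$. By \eqref{eq:hoeffding}, $\Delta_l[b]\le\Delta_l[b']+\eta n/2$ outside a rare event. Now apply Steps 1--3 to $b'$ and $\eta/2$.
\end{proof}

For $l\ne i$, Lemma~\ref{lem:nondeg} gives $\E_i\nabla_lY_i=0$, and therefore
\begin{equation}\label{eq:tangent}
\E\ip{\theta_l}{\nabla_lY_i}=0 .
\end{equation}
So Proposition~\ref{prop:rigid} applies to both $b=\theta_l$ and $b=-\theta_l$. Since $Q^{-1}(c\alpha)\sim z$, the event in Theorem~\ref{thm:rigid} is contained in $\calB_i(\gamma)$ for each fixed $\gamma$ and large $n$. By Lemma~\ref{lem:tails}(b), its probability is $(c+o(1))\alpha$. Hence $\Delta_l[\theta_l]/n\to0$ in conditional probability. Finally,
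\[
\ip{v_l}{x_l(v)}=\Delta_l[\theta_l]+S[\ip{\theta_l}{a_l^*}],
\]
and the last sum is $nA_l+O(n^{2/3})$ outside a rare event. This proves Theorem~\ref{thm:rigid}.

\subsection{Proof of Theorem \ref{thm:tradeoff}}

We first prove the positive part. Consider $\EF(t)$ with $t_i=\sigma_i\sqrt n(q_i+z^{-2})$. We have $Q(q+y)\le e^{-qy}Q(q)$ for $q,y\ge0$. So Lemma~\ref{lem:tails}(b) gives
\[
\Prob(S_i<-t_i)\le(1+O(n^{-1/4}))\,e^{-q_i/z^2}\beta_i .
\]
The welfare lost is $\sum_i\indc{S_i<-t_i}\,S[\ip{\theta_i}{a_i^*}]$. Hence, by \eqref{eq:hoeffding},
\begin{equation}\label{eq:achloss}
\Loss\le\sum_i(nA_i+n^{2/3})\,\Prob(S_i<-t_i)+o(\alpha)\le n\alpha
\end{equation}
for large $n$. The last step uses $\sum_iA_i\beta_i=\alpha$ and $q_i/z^2\sim1/z\gg n^{-1/4}$.

Next, $u_i\le(S_i+t_i)_+$ and $\E S_i=0$, so $\E u_i\le t_i+\E(-S_i-t_i)_+$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overshoot}
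\E(-S_i-t_i)_+\le\sqrt{\E S_i^2\cdot\Prob(S_i<-t_i)}=O(\sqrt{n\alpha})=o(\sqrt n/z).
\end{equation}
Therefore $\Rent\le\sqrt n\sum_i\sigma_iq_i+o(\sqrt n/z)$.

\medskip
We now prove the converse. Take any sequence of DSIC and IR mechanisms with $\Loss\le n\alpha$, and abbreviate $L=L(v,x(v))$. We will show that
\begin{equation}\label{eq:claim}
\sum_{i=1}^m\E[\omega_iD_i^+]\le(1+o(1))\,n\alpha .
\end{equation}
Given this, sum Lemma~\ref{lem:rent} over $i$. The two terms of size $\sigma\sqrt n/z$ cancel, which leaves $\Rent\ge\sqrt n\sum_i\sigma_iq_i-o(\sqrt n/z)$, as required.

To prove \eqref{eq:claim}, fix $\zeta,\delta,\eta\in(0,1)$ and split each expectation according to whether $\omega_i\le\delta$. Both $L$ and $|D_i|$ are at most $Cn$, so negligible events contribute $o(n\alpha)$.

\smallskip
\emph{Small weights.}
We have $D_i^+\le C\|x-x^*\|_1$. Apply Lemma~\ref{lem:margin} with $r=\omega_i/\zeta$. Outside a rare event,
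\[
\omega_iD_i^+\le C\Big(\zeta L+\frac{n\omega_i^2}\zeta+n^{2/3}\omega_i\Big).
\]
By Lemma~\ref{lem:weights}, and because $n^{2/3}z^2\alpha=o(n\alpha)$,
\begin{equation}\label{eq:small}
\sum_i\E[\omega_iD_i^+\indc{\omega_i\le\delta}]\le C\Big(\zeta+\frac\delta\zeta\Big)n\alpha+o(n\alpha).
\end{equation}

\smallskip
\emph{Large weights.}
Since $L=-\sum_l\Delta_l[\theta_l]$, we can write
\begin{equation}\label{eq:decomp}
D_i-L=\Delta_i\Big[\theta_i-\frac{A_i}{\sigma_i^2}\tau_i\Big]+\sum_{l\ne i}\Delta_l[\theta_l].
\end{equation}
By Lemmas~\ref{lem:nondeg} and~\ref{lem:stein},
\[
\E\Big\langle\theta_i-\frac{A_i}{\sigma_i^2}\tau_i,\ \nabla_iY_i\Big\rangle=A_i-\frac{A_i}{\sigma_i^2}\,\sigma_i^2=0 .
\]
Together with \eqref{eq:tangent}, this shows that Proposition~\ref{prop:rigid} applies to each of the $m$ terms in \eqref{eq:decomp}. Let $\gamma$ be the smallest of the resulting constants. By Lemma~\ref{lem:weights}, $\{\omega_i>\delta\}\subset\calB_i(\gamma)$. Hence
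\[
\omega_iD_i^+\le L+m\eta n\quad\text{on }\{\omega_i>\delta\},\text{ outside a negligible event}.
\]
By the same lemma, the events $\{\omega_i>\delta\}$ have probability at most $C\alpha/\delta$, and their pairwise intersections are negligible. Therefore
\begin{equation}\label{eq:large}
\sum_i\E[\omega_iD_i^+\indc{\omega_i>\delta}]\le\E L+\frac{C\eta}\delta\,n\alpha+o(n\alpha).
\end{equation}

Adding \eqref{eq:small} and \eqref{eq:large} gives
\[
\limsup_{n\to\infty}\frac1{n\alpha}\sum_i\E[\omega_iD_i^+]\le1+C\Big(\zeta+\frac\delta\zeta+\frac\eta\delta\Big).
\]
Let $\eta\to0$, then $\delta\to0$, then $\zeta\to0$. This proves \eqref{eq:claim} and the theorem.

\subsection{Proof of Theorem \ref{thm:revenue}}

Let $c=c_n$ be any sequence with $1/\log n\le c\le2\log n$, and set $\alpha=c\sigma/\sqrt{n\log n}$. Then $z\sim q_i\sim\sqrt{\log n}$, and
\[
\varphi(q_i)=\frac{\beta_i}{R(q_i)}\sim\frac{c\sigma_i}{A_i\sqrt n}.
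\]
Taking logarithms gives $q_i^2=\log n+2\log\frac{A_i}{c\sigma_i\sqrt{2\pi}}+o(1)$. Since $|\log c|=O(\log\log n)$,
\[
q_i=\sqrt{\log n}+\frac1{\sqrt{\log n}}\Big(\log\frac{A_i}{c\sigma_i\sqrt{2\pi}}+o(1)\Big).
\]
Theorem~\ref{thm:tradeoff} now yields
\begin{equation}\label{eq:total}
n\alpha+\Rent_n^*(\alpha)=\sigma\sqrt{n\log n}+\sqrt{\frac n{\log n}}\Big[\sigma(c-\log c)+\sum_i\sigma_i\log\frac{A_i}{\sigma_i\sqrt{2\pi}}+o(1)\Big].
\end{equation}
With $c=1$, \eqref{eq:account} shows that the entry-fee auction earns at least the right side of \eqref{eq:revenue}.

Conversely, take any sequence of DSIC and IR mechanisms and write $\Loss=c'\sigma\sqrt{n/\log n}$. If $c'>2\log n$, the revenue is at most $n\,\E W-2\sigma\sqrt{n\log n}$, so we may assume $c'\le2\log n$. Put $c=\max\{c',1/\log n\}$. Then
\[
\Rent\ge\Rent_n^*(\alpha)\qquad\text{and}\qquad\Loss=n\alpha-o\big(\sqrt{n/\log n}\big).
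\]
Since $c-\log c\ge1$, equations \eqref{eq:account} and \eqref{eq:total} give the upper bound in \eqref{eq:revenue}. If the sequence attains \eqref{eq:revenue}, then $c-\log c\to1$. This forces $c'\to1$, which is the last assertion.

\section{Conclusions and discussion}\label{sec:discussion}

We have determined the optimal dominant-strategy revenue in $n$ independent markets up to $o(\sqrt{n/\log n})$, along with the tradeoff between rent and efficiency behind it. To this precision the problem separates across bidders. Each bidder contributes the monopoly revenue from a single buyer whose value is normal with mean $nA_i$ and variance $n\sigma_i^2$. The variance is that of her surplus given the opposing bids. The mean is the full value of her share, because the other bidders gain nothing when she is turned away.

The results are asymptotic. They do not identify the optimal auction for a given $n$, and our proof gives no rate for the $o(1)$ term in \eqref{eq:revenue}. It would be interesting to know the order of the next term, and whether randomization helps at that order.

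Three restrictions of the model matter for the proof. The number of bidders is fixed. If it grows with $n$, each opponent has little influence on $Y_i$, and the constant $\kappa$ in Proposition~\ref{prop:rigid} tends to zero. The types have densities. With atoms, ties give the seller a choice among efficient allocations, and Lemma~\ref{lem:margin} fails. Finally, Theorem~\ref{thm:tradeoff} requires $\alpha\to0$. For fixed $\alpha$, exclusion is no longer a tail event, and our argument does not determine the tradeoff.

\appendix

\section{Proofs of auxiliary results}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:nondeg}}

The function $W$ is convex and Lipschitz with subgradient $a^*$. The function $\E_iW$ does not depend on $\theta_i$, and for $l\ne i$ it is convex in $\theta_l$ with subgradient $\E_ia_l^*$. This gives the formulas for the gradients. By (A2), $\nabla_lY_i$ does not vanish almost everywhere for $l\ne i$. Hence neither does $a_l^*$, for any $l$, and so $A_l>0$.

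The function $\E[Y_i\mid\theta_i]=\E[W\mid\theta_i]-\E W$ has variance $\rho_i^2$. Its gradient is $\E[a_i^*\mid\theta_i]$, which is not almost everywhere zero because $a_i^*\ge0$. Hence $0<\rho_i\le\sigma_i$. If $\rho_i=\sigma_i$, the continuous function $Y_i$ would depend on $\theta_i$ only, which contradicts $\nabla_lY_i\not\equiv0$.

For $l\ne i$, we have $\E[Y_i\mid\theta_l]=0$, while $\E[Y_l\mid\theta_l]$ has positive variance. So $Y_l$ is not a multiple of $Y_i$, and their correlation is less than $1$.

\subsection{Proof of Lemma \ref{lem:tails}}

For (a), Bernstein's inequality \cite[Section 2.8]{BLM13} bounds the probability by
\[
\exp\Big(-\frac{c^2z^2}{2\big(\E g_n^2+cz\|g_n\|_\infty/(3\sqrt n)\big)}\Big).
\]
Since $z/\sqrt n\to0$, this is at most $e^{-(1+c')z^2/2}=\alpha^{1+c'}$ for some $c'>0$ and large $n$.

For (b), let $s_0^2=n\,\E g^2$. Cram\'er's moderate deviation theorem \cite[Chapter VIII]{Petrov75} states that, for bounded independent and identically distributed summands,
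\[
\Prob(S[g]\le-s_0y)=Q(y)\Big(1+O\Big(\frac{1+y^3}{\sqrt n}\Big)\Big)\quad\text{uniformly for }0\le y\le n^{1/6}.
\]
We have $s/s_0=1+O(n^{-1/3})$. For $0\le y\le2z$, replacing $s_0$ by $s$ therefore changes the right side by a factor $1+O(z^2n^{-1/3})$. This proves the claim for nonpositive arguments. For positive arguments the normal probability is at least $1/2$, and the Berry--Esseen theorem gives an additive error $O(n^{-1/3})$. The version with strict inequality follows from uniformity and the continuity of $Q$. For the last assertion, write $\E\chi(S[g]/s)=\int_0^\infty\Prob(\chi(S[g]/s)>t)\,dt$. Each set $\{\chi>t\}$ is empty, the whole line, or a half-line $(-\infty,y)$ with $y\ge-2z$.

\subsection{Proof of Lemma \ref{lem:margin}}

Let $g(\theta)$ be the difference between the welfare of the best and the second-best outcome in $\calX$. For distinct outcomes $a$ and $a'$, the nonzero linear form $\ip\theta{a-a'}$ has a bounded density. Hence $\Prob(g\le r)\le Cr$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart90} states that an empirical distribution function is uniformly within $t$ of the true one with probability at least $1-2e^{-2nt^2}$. Taking $t=n^{-1/3}$, we find that outside a rare event
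\[
\#\{j:\ g(\theta^j)\le r\}\le Cnr+n^{2/3}\qquad\text{for all } r>0.
\]
Write $x^j$ as a mixture of outcomes, and let $w_j$ be the total weight on outcomes other than $a^*(\theta^j)$. Then $\|x^j-a^*(\theta^j)\|_1\le md\,w_j$ and $L(v,x)\ge\sum_jw_jg(\theta^j)$. The lemma follows by summing $w_j\le w_jg(\theta^j)/r+\indc{g(\theta^j)\le r}$ over $j$.

\subsection{Proof of Lemma \ref{lem:stein}}

Fix $\theta_{-i}$ and write $\theta_i=(y_1,\dots,y_d)$. Let $F_k(y_1,\dots,y_k)$ be the Lebesgue integral of $Y_if_i$ over $y_{k+1},\dots,y_d$. Thus $F_d=Y_if_i$ and $F_0=\E_iY_i=0$. Define
\[
H_k(y_1,\dots,y_k)=\int_{y_k}^1\big(F_k(y_1,\dots,y_{k-1},t)-F_{k-1}(y_1,\dots,y_{k-1})\big)\,dt .
\]
Then $H_k$ is bounded uniformly in $\theta_{-i}$, it vanishes at $y_k\in\{0,1\}$, and $-\sum_k\partial H_k/\partial y_k=Y_if_i$. Put $\tau_i=(H_1,\dots,H_d)/f_i$. The identity follows by integrating by parts in each coordinate. Taking $g=Y_i$ gives $\E\ip{\tau_i}{a_i^*}=\sigma_i^2$.

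\section{Other mechanisms}

\subsection{Proof of Proposition \ref{prop:bic}}\label{app:bic}

Take $\alpha=n^{-1/2}$, so that $z=\sqrt{\log n}$. Let $\bar G_i(v_i)=\E[G_i\mid v_i]$ and $\phi_i=\E G_i-\rho_iz\sqrt n$. Compute the VCG allocation and payments from all reports. If $\bar G_i\ge\phi_i$, bidder $i$ receives her VCG share and pays $\phi_i$ on top of her VCG payment. Otherwise she receives nothing and pays nothing.

A truthful report gives interim utility $(\bar G_i-\phi_i)_+$. Any other report gives either zero or at most $\bar G_i-\phi_i$. So the mechanism is BIC and IR.

The variable $\bar G_i-\E G_i$ is a sum of $n$ bounded independent copies of a centered variable with variance $\rho_i^2$. By Lemma~\ref{lem:tails}(b), $\Prob(\bar G_i<\phi_i)=O(1/(z\sqrt n))$, and so $\Loss=O(\sqrt n/z)$. As in \eqref{eq:overshoot}, $\E u_i\le\rho_iz\sqrt n+O(n^{1/4})$. The claim follows from \eqref{eq:account}.

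\subsection{Proof of Proposition \ref{prop:ama}}\label{app:ama}

Each of the $m+1$ functions in the maximum defining $\Psi$ is convex and nondecreasing. The first has subgradient $x^*(v)$. The one indexed by $i$ has, in market $j$, the subgradient $(\E_ia^*)(\theta^j)$ with row $i$ replaced by zero. By (A1), this lies in $\conv\calX$.

Let $x(v)$ be this subgradient for a function that attains the maximum, with ties broken in favor of the first. Then $x(v)$ maximizes $\ip vx+B(x)$ for $B(x)=\min_{v'}(\Psi(v')-\ip{v'}x)$, and the maximum is $\Psi(v)$. With $u_i(v)=\Psi(v)-\Psi(0,v_{-i})\ge0$, the mechanism satisfies \eqref{eq:dsic}.

The function indexed by $i$ is chosen only if $S_i<-t_i$. The welfare lost is then
\[
S\Big[W-\sum_{l\ne i}\ip{\theta_l}{\E_ia_l^*}\Big],
\]
a sum of bounded terms with mean $\E W-\sum_{l\ne i}A_l=A_i$. Hence \eqref{eq:achloss} holds for this mechanism as well.

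Finally, $\Psi(0,v_{-i})\ge S[\E_iW]-t_i$ and $\Psi(v)\le S[W]+\sum_l(-S_l-t_l)_+$. By \eqref{eq:overshoot}, $\E u_i\le t_i+o(\sqrt n/z)$. These are the same bounds as for $\EF(t)$, so the same expansions follow.

\end{document}
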